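# Elastic collision of nonlinear accelerating beams in a Kerr medium

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of truncated beams have suggested that two nonlinear accelerating beams lose their acceleration when they collide, leaving only solitons and radiation. We prove that the collision of the full beams in a one-dimensional focusing Kerr medium is elastic. For all amplitudes, widths, intervals and relative phases, and in the presence of an arbitrarily strong localized field, both beams re-emerge with their original profiles and trajectories. Each acquires a constant phase, which we find in closed form, and no further beam of constant acceleration is created. Finite-energy beams show the same re-emergence, over arbitrarily long distances, when their tails are long enough.

---

An Airy beam follows a parabola without spreading [1–3]. Kerr media support a nonlinear counterpart, whose profile is a second Painlevé transcendent [4–6]. Solitons shed by Airy pulses, and their collisions with such pulses, have been simulated [7], and exact solitons on Painlevé IV backgrounds have recently been constructed [8].

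Zhang *et al.* [9] simulated the interaction of two oppositely accelerating beams. They found solitons and soliton pairs, none of which accelerate, and asked whether accelerating beams can emerge and whether the interaction is elastic. A further numerical study of truncated beams answered both questions in the negative and called the interaction plastic [10]. To our knowledge, there is no analytical treatment of this collision. Here we prove that for untruncated nonlinear beams in a Kerr medium both answers are positive.

The beam envelope obeys

$$i\psi_z+\tfrac12\psi_{xx}+|\psi|^2\psi=0. \tag{1}$$

For $\alpha\ge0$, let $u_\alpha$ solve $u''+2u^3-yu=0$ with $u_\alpha\sim\alpha\,\mathrm{Ai}(y)$ as $y\to+\infty$. For complex $\alpha$, put $u_\alpha=e^{i\arg\alpha}u_{|\alpha|}$. Two exact solutions of Eq. (1) that accelerate in opposite directions are

$$\begin{aligned}
\psi_1&=u_\alpha(y)e^{i\chi}, & y&=x-B-\tfrac{z^2}{4}, & \chi&=\tfrac{(x-B)z}{2}-\tfrac{z^3}{12},\\
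\psi_2&=\gamma u_\beta(y_2)e^{i\chi_2}, & y_2&=-\gamma\big(x+B+\tfrac{gz^2}{4}\big), & \chi_2&=-\tfrac{g(x+B)z}{2}-\tfrac{g^2z^3}{12}.
\end{aligned}$$

Here $B\in\mathbb R$ sets the interval, $\gamma>0$, and $g=\gamma^3$ is the ratio of the accelerations. The incident field is

$$\psi_0(x)=\psi_1(x,0)+\psi_2(x,0)+w(x), \tag{2}$$

where $w$ and all its derivatives decay faster than every exponential. The size of $w$ is unrestricted: it may erase any finite number of lobes, or add solitons with cut-off tails. Before truncation, the in-phase and out-of-phase beams of [9] are the cases $\beta=\pm\alpha$, $g=1$, $w=0$.

**Theorem 1.** *Define*

$$\varphi_1=\frac2\pi\ln(1+|\beta|^2)\operatorname{arsinh}\sqrt g,\qquad \varphi_2=\frac2\pi\ln(1+|\alpha|^2)\operatorname{arsinh}\frac1{\sqrt g}. \tag{3}$$

*(i) Equations (1) and (2) have exactly one smooth solution on $\mathbb R^2$ for which $v=\psi-\psi_1-\psi_2$ is bounded in $L^2\cap L^\infty$ on bounded $z$-intervals.*

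*(ii) For every $\varepsilon>0$, as $z\to\pm\infty$,*

$$\sup_{|x|\ge\varepsilon z^2}\big|\psi-e^{\pm i\varphi_1}\psi_1-e^{\pm i\varphi_2}\psi_2\big|=O(|z|^{-1/2}). \tag{4}$$

*(iii) For bounded $y$ and $z\to+\infty$, $\psi=e^{i\varphi_1}\psi_1+\psi_2+O(z^{-1}\ln z)$.*

Thus a full collision changes beam $j$ only by the phase $2\varphi_j$. This phase is independent of $B$, $w$, the relative phase, and the beam's own amplitude. For $g=1$ we have $\varphi_1=\frac2\pi\ln(1+\sqrt2)\ln(1+|\beta|^2)$, about $2.59$ rad for the value $|\beta|=10$ used in [9].

Any solitons are confined to $|x|=o(z^2)$. The exponent in (4) is optimal in general, by (iii): for $\beta\neq0$, the tail of $\psi_2$ has amplitude of order $z^{-1/2}$ at the front of $\psi_1$.

***Notation and tools.*** We write $\langle y\rangle=1+|y|$, $k=\xi+i\eta$, $f^*(k)=\overline{f(\bar k)}$, $\sigma_3=\mathrm{diag}(1,-1)$, and

$$U(c)=\begin{pmatrix}1&c\\0&1\end{pmatrix},\quad L(c)=\begin{pmatrix}1&0\\c&1\end{pmatrix},\quad \theta=kx-\tfrac12k^2z,\quad E=e^{i\theta\sigma_3/2}.$$

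The symbol $O(\lambda^{-\infty})$ means $O(|\lambda|^{-n})$ for every $n$. Piecewise analytic matrices are specified for $\eta>0$ and extended by the Schwarz symmetry $M(\bar k)^\dagger M(k)=I$. The Zakharov–Shabat system [11] is

$$\Psi_x=\big(\tfrac{ik}2\sigma_3+Q\big)\Psi,\qquad Q=\begin{pmatrix}0&\psi\\-\bar\psi&0\end{pmatrix}. \tag{5}$$

A Riemann–Hilbert problem (RHP) asks for $M=I+M^{(1)}/k+\dots$, analytic off a contour on which $M_+=M_-J$. We use three standard facts.

- **Solvability** [12]. Let the oriented contour be invariant under conjugation. Let $J$ have determinant one, be piecewise smooth and consistent at intersections, and tend rapidly to $I$. If $J(\bar k)^\dagger=J(k)$ off $\mathbb R$ and $J$ is positive definite on $\mathbb R$, the RHP has a unique solution. This solution has determinant one and is Schwarz symmetric.
- **Dressing** [11,13]. If, moreover, $J=EJ_0(k)E^{-1}$ and $J-I$ decays rapidly with all derivatives, then $\psi=-iM^{(1)}_{12}$ is a smooth solution of Eq. (1), and $ME$ solves Eq. (5).
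- **Small norm** [13,14]. On a bounded number of lines, segments and circles, $|M^{(1)}|\lesssim\|J-I\|_{L^1}$ whenever $\|J-I\|_{L^\infty}$ is small enough.

***Single-beam case.*** Let $\nu_\alpha=\frac1{2\pi}\ln(1+|\alpha|^2)$. For $\alpha\geq0$, the connection formula [15] states that, as $y\to-\infty$,

$$u_\alpha=\sqrt{2\nu_\alpha}\,|y|^{-1/4}\sin\!\big(\tfrac23|y|^{3/2}+\tfrac32\nu_\alpha\ln|y|+\text{const}\big)+O(|y|^{-5/4}\ln|y|).$$

The quantity $H=u'^2-yu^2+u^4$ equals $\int_y^\infty u^2$. Hence

$$H=2\nu_\alpha|y|^{1/2}+O(1)\ \ (y\le0),\qquad |u|\lesssim\langle y\rangle^{-1/4},\qquad |u'|\lesssim\langle y\rangle^{1/4}. \tag{6}$$

Put $\Theta=\kappa^3/3+y\kappa$. Let $P(\kappa;y,\alpha)$ solve the RHP with jumps $U(\alpha e^{i\Theta})$ on $\operatorname{Im}\kappa=h_0>0$ and $L(\bar\alpha e^{-i\Theta})$ on $\operatorname{Im}\kappa=-h_0$, both oriented to the right. This is the classical RHP for Painlevé II [13,16]. It gives $-iP^{(1)}_{12}=u_\alpha$, and $\Psi=Pe^{i\Theta\sigma_3/2}$ solves Eq. (5) in the variables $(y,\kappa)$ with potential $u_\alpha$. For $\alpha\ge0$ it also solves

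$$\Psi_\kappa=\begin{pmatrix}\frac i2(\kappa^2+y-2u^2)&\kappa u-iu'\\-\kappa u-iu'&-\frac i2(\kappa^2+y-2u^2)\end{pmatrix}\Psi. \tag{7}$$

Replacing $\alpha$ by $\alpha e^{i\chi}$ conjugates $P$ by $e^{i\chi\sigma_3/2}$.

The values of $P$ in the strip and above it extend to entire functions $P^0$ and $P^\uparrow=P^0U(\alpha e^{i\Theta})$, independent of $h_0$. Taking $h_0$ large shows that $P^0-I$ decays faster than every exponential as $y\to+\infty$, uniformly in horizontal strips. For fixed $y$, $P^\uparrow$ is bounded in the upper half-plane, and $P^0$ is unitary on $\mathbb R$. The maximum principle therefore gives

$$\|P^\uparrow\|\le1+|\alpha|\qquad(\operatorname{Im}\kappa\ge0,\ y\in\mathbb R). \tag{8}$$

We need a uniform version of the known outer asymptotics of $P$ [13].

**Lemma 1.** *Fix $\delta,h_0>0$. For large $|\kappa|\ge(1+\delta)\langle y\rangle^{1/2}$, $P$ is bounded and its off-diagonal entries are $O(\langle y\rangle^{-1/4}/|\kappa|)$. If also $y=-r\le-1$, then*

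$$P_{11}=\Big(\frac{\kappa-\sqrt r}{\kappa+\sqrt r}\Big)^{i\nu_\alpha}+O(r^{-1/2}).$$

*Proof.* Take $\alpha\ge0$. In this region $|e^{i\Theta}|\le1$ for $0\le\operatorname{Im}\kappa\le h_0+1$. By (8), each piece of $P$ is therefore bounded on a fixed-width neighborhood of its domain, and Cauchy's estimate applies.

With $m=\kappa^2+y-u^2$, so that $|m|\gtrsim|\kappa|^2$, Eq. (7) gives

$$\partial_\kappa P_{11}=-iu^2P_{11}+(\kappa u-iu')P_{21},\qquad imP_{21}=-(\kappa u+iu')P_{11}-\partial_\kappa P_{21}.$$

Since $\partial_\kappa P_{21}=O(1)$, the second equation and (6) give $P_{21}=O(\langle y\rangle^{-1/4}/|\kappa|)$. The same bound follows for $P_{12}$ by symmetry, and for $\partial_\kappa P_{21}$ by Cauchy's estimate. Eliminating $P_{21}$, we obtain

$$\partial_\kappa P_{11}=\frac{iH}{\kappa^2+y}P_{11}+O(\langle y\rangle^{-1/2}|\kappa|^{-2}).$$

Integrate from infinity, horizontally in the strip and radially outside it. This gives the stated formula with exponent $iH/(2\sqrt r)$, which equals $i\nu_\alpha+O(r^{-1/2})$ by (6). ∎

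For a height $h$ chosen below, attach to the two beams the matrices

$$N_1(k)=P\big(k-\tfrac z2;y,\alpha e^{i\chi}\big),\qquad N_2(k)=\sigma_3P(\kappa_2;y_2,\beta e^{i\chi_2})\sigma_3,\qquad \kappa_2=-\frac{k+gz/2}{\gamma},$$

with $h_0=h$ and $h_0=h/\gamma$, respectively. Then $-i(N_j^{(1)})_{12}=\psi_j$. Let $N_j^0$ and $N_j^\uparrow$ be their entire continuations from $|\eta|<h$ and from $\eta>h$. The matrix $Y_j=N_j^0E$ solves Eq. (5) with potential $\psi_j$, and

$$N_1^\uparrow=N_1^0U(\rho_1e^{i\theta}),\quad \rho_1=\alpha e^{i(k^3/3-Bk)};\qquad N_2^\uparrow=N_2^0L(\rho_2e^{-i\theta}),\quad\rho_2=\bar\beta e^{i(k^3/(3g)-Bk)}.$$

By (8), both $N_j^\uparrow$ are bounded for $\eta\ge0$, uniformly in $(x,z)$. We also record

$$\begin{aligned}
|e^{i\theta}|&=e^{-\eta(x-\xi z)},\\
|\rho_1e^{i\theta}|&=|\alpha|\,e^{-\eta[(\xi-z/2)^2+y-\eta^2/3]},\\
|\rho_2e^{-i\theta}|&=|\beta|\,e^{-\eta[\xi^2/g+\xi z-x-B-\eta^2/(3g)]}.
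\end{aligned} \tag{9}$$

***Two-beam case at the input.*** The field $\psi_0$ is not square integrable, so we normalize the scattering problem by the beams instead of plane waves.

**Lemma 2.** *At $z=0$, Eq. (5) with potential $\psi_0$ has entire, Schwarz symmetric solutions $\Phi_\pm$ of determinant one with the following properties. The differences $\Phi_--Y_1$ and $\Phi_+-Y_2$ decay faster than every exponential as $x\to-\infty$ and $x\to+\infty$, respectively. Write*

$$\Phi_-=\Phi_+S,\qquad S=\begin{pmatrix}s^*&t\\-t^*&s\end{pmatrix},\qquad f_+=\Phi_+\binom1{\rho_2},\qquad f_-=\Phi_-\binom{\rho_1}1 .$$

*For fixed $x$, as $k\to\infty$ in any horizontal strip,*

$$\Phi_\pm E^{-1}=I+O(1/k),\qquad s=1+O(1/k),\qquad t=O(k^{-\infty}). \tag{10}$$

*In the half-plane $\eta\ge1$, $(f_+,f_-)E^{-1}=I+O(1/k)$.*

*Proof.* Let $|\eta|\le b$, and let $Q_0,Q_1$ correspond to $\psi_0,\psi_1$. Since $Q$ is anti-Hermitian, a transfer matrix of Eq. (5) over a length $\ell$ has norm at most $e^{b\ell/2}$. Put $\Phi_-=Y_1G$, where

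$$G=I+\int_{-\infty}^xY_1^{-1}(Q_0-Q_1)Y_1G\,dx'.$$

The kernel decays faster than every exponential at $-\infty$, so the Volterra series converges uniformly in the strip. Symmetry follows from uniqueness, and the determinant is one because the kernel is traceless. The construction of $\Phi_+$ is the same.

Let $q$ be one of $\psi_0,\psi_1,\psi_2$. All its derivatives are polynomially bounded. Matching powers of $k$ gives, for each $n$, a matrix $T_q=I+O(1/k)$ and a diagonal matrix $D_q=i|q|^2\sigma_3/k+\dots$, both polynomial in $1/k$, such that $\Psi=T_q\Xi$ reduces Eq. (5) to

$$\Xi_x=\big(\tfrac{ik}2\sigma_3+D_q+O(\langle x\rangle^{n'}k^{-n})\big)\Xi$$

on $|x|\le\ell=\ln|k|$, for some $n'=n'(n)$. The coefficients of $T_q-I$ and $D_q$ are polynomials without constant term in $q,\bar q$ and their derivatives. On this interval, dropping the remainder changes transfer matrices by $O(|k|^{-n+c})$, where $c$ depends only on $b$.

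Up to $O(k^{-\infty})$, we have

$$Y_1(\ell)=E(\ell),\quad T_{\psi_1}(\ell)=I,\quad \Phi_-(-\ell)=Y_1(-\ell),\quad T_{\psi_0}(-\ell)=T_{\psi_1}(-\ell).$$

Transport from $\ell$ to $-\ell$ with potential $\psi_1$, and then to $x$ with potential $\psi_0$. With a larger $c$, still independent of $n$, this gives

$$\Phi_-=T_{\psi_0}Ee^{\Lambda_-}+O(|k|^{-n+c}),\qquad \Lambda_-=\int_{-\ell}^x(D_{\psi_0}-D_{\psi_1})-\int_x^\ell D_{\psi_1}.$$

Both integrands decay rapidly, so the diagonal matrix $\Lambda_-$ is $O(1/k)$. The same formula holds for $\Phi_+$ with a diagonal $\Lambda_+=O(1/k)$. Thus $S=e^{\Lambda_--\Lambda_+}+O(|k|^{-n+c})$ for every $n$, which proves (10).

Finally, for $\eta\ge0$, Eq. (5) shows that $|e^{ikx/2}f_-|$ is nonincreasing in $x$. As $x\to-\infty$, this vector approaches the second column of $N_1^\uparrow$, so its norm is at most $1+|\alpha|$. By (10), it equals $(0,1)^T+O(1/k)$ on $\eta=1$. The Phragmén–Lindelöf principle extends this estimate to $\eta\ge1$. The argument for $f_+$ is the mirror image. ∎

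Define

$$s_1=s-t^*\rho_1,\qquad s_2=s-t\rho_2,\qquad p_1=t+s^*\rho_1,\qquad p_2=t^*+s^*\rho_2.$$

Then $\Delta=\det(f_+,f_-)=s_1-\rho_2p_1=s_2-\rho_1p_2$. From $ss^*+tt^*=1$,

$$\frac{p_1}\Delta-\frac t{s_2}=\frac{\rho_1}{s_2\Delta},\qquad \frac{p_2}\Delta-\frac{t^*}{s_1}=\frac{\rho_2}{s_1\Delta}. \tag{11}$$

By Lemma 2, $\Delta=1+O(1/k)$ for $\eta\ge1$. Fix $h\ge1$ such that $|\Delta|\ge\frac12$ for $\eta\ge h$. Fix $K_0$ such that $|s|,|s_1|,|s_2|\ge\frac12$ for $|\xi|\ge K_0$ and $0\le\eta\le h$. The zeros of $\Delta$, which describe the solitons, lie below the line $\eta=h$. We will not need to locate them.

***Two-beam case at finite distance.*** Following an idea of [17], we use an entire solution in a bounded part of the $k$-plane. For $K\ge K_0$, define $c$ and $\tilde c$ as follows.

| | box: $\lvert\xi\rvert<K$, $0<\eta<h$ | side strips: $\lvert\xi\rvert>K$, $0<\eta<h$ | $\eta>h$ |
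|---|---|---|---|
| $c$ | $0$ | $t/s_2$ | $p_1/\Delta$ |
| $\tilde c$ | $0$ | $t^*/s_1$ | $p_2/\Delta$ |

Set

$$\begin{aligned}
C&=L(\rho_2)U(c), & \tilde C&=SU(\rho_1)L(\tilde c) &&(\eta>h),\\
C&=L(\rho_2)U(c)L(-\rho_2), & \tilde C&=SU(\rho_1)L(\tilde c)U(-\rho_1)&&(0<\eta<h).
\end{aligned}$$

Consider the RHP with jump $J=EC_-^{-1}C_+E^{-1}$. Equivalently, we seek $M=\Phi CE^{-1}\to I$ with $\Phi(x,z,k)$ entire in $k$.

The jump is consistent at intersections and Schwarz symmetric by construction. On the real rays it is $EC^\dagger CE^{-1}=I+O(t)$, which is positive definite. On $\eta=h$ outside the box, by (11), it is

$$L(\rho_2e^{-i\theta})\,U\big(\rho_1e^{i\theta}/(s_2\Delta)\big),$$

which tends to $I$ at a Gaussian rate. The RHP is therefore solvable for all $(x,z)$ and defines a smooth solution $\psi$ of Eq. (1).

Changing $K$ changes $C$ only in a bounded set, so $\Phi$ and $\psi$ do not depend on $K$. At $z=0$ we have $\Phi_+C=(f_+,f_-/\Delta)$ for $\eta>h$, and $C=I+O(t)$ in the side strips. By Lemma 2 and uniqueness for the RHP, $\Phi=\Phi_+$. Hence $\psi(x,0)=\psi_0(x)$.

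We also use $\tilde M=\Phi\tilde CE^{-1}$. Direct multiplication gives $\tilde C\Delta^{\sigma_3}=C$ for $\eta>h$ and, in the side strips,

$$C=U(t/s)\begin{pmatrix}s_2/s&0\\-t\rho_2^2/s_2&s/s_2\end{pmatrix},\qquad \tilde Cs_1^{\sigma_3}=U(t/s)\,U\Big(-\frac{t^*\rho_1^2}{ss_1^2}\Big). \tag{12}$$

By (9), (10) and (12), $\tilde M\to I$ for fixed $(x,z)$, and $-i\tilde M^{(1)}_{12}=\psi$.

Now divide out one beam:

$$\begin{aligned}
X&=MN_2^{-1}=\Phi Y_2^{-1}\cdot N_2^\uparrow\,U(ce^{i\theta})\,(N_2^\uparrow)^{-1},\\
\tilde X&=\tilde MN_1^{-1}=\Phi SY_1^{-1}\cdot N_1^\uparrow\,L(\tilde ce^{-i\theta})\,(N_1^\uparrow)^{-1}.
\end{aligned}$$

In each line the first factor is entire and Schwarz symmetric. By (8) and (11), the jumps differ from $I$ by at most a constant, independent of $(x,z,K)$, times the moduli of the following quantities.

| | top of box | sides of box | rest of $\eta=h$ | real rays $\lvert\xi\rvert>K$ |
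|---|---|---|---|---|
| $X$ | $p_1e^{i\theta}$ | $te^{i\theta}$ | $\rho_1e^{i\theta}$ | $t$ |
| $\tilde X$ | $p_2e^{-i\theta}$ | $t^*e^{-i\theta}$ | $\rho_2e^{-i\theta}$ | $t$ |

*Proof of Theorem 1(i).* Take $K=x/(2\max(1,|z|))$, and suppose that $K$ and $y$ are large. Then $|e^{i\theta}|\le e^{-\eta x/2}$ in the upper half of the box. By (9), (10) and the small-norm bound for $X$,

$$\psi-\psi_2=O(K^{-\infty})+O(e^{-hy}). \tag{13}$$

For bounded $z$, this gives $v=O(x^{-\infty})$ as $x\to+\infty$. The same argument with $\tilde X$ gives $v=O(x^{-\infty})$ as $x\to-\infty$.

Two solutions in the stated class are bounded, and their difference lies in $L^2$. Duhamel's formula and Gronwall's inequality show that they coincide. ∎

***Two-beam case at long distance.*** We now prove parts (ii) and (iii). By uniqueness, we may use the symmetries of Eq. (1). The map $\psi\mapsto\overline{\psi(x,-z)}$ conjugates $\alpha$, $\beta$ and $w$, and relates the two signs in (4). Reflection in $x$, followed by rescaling, exchanges the beams and replaces $g$ by $1/g$. It therefore suffices to treat $z\to+\infty$ and $x\ge\varepsilon z^2$, with $\varepsilon<1/4$.

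In this region $\psi_2=O(z^{-1/2})$ by (6). If $y\ge\ln^2z$, then (13) gives $\psi-\psi_2=O(z^{-\infty})$, and also $\psi_1=O(z^{-\infty})$. For $y<\ln^2z$, we prove

$$\psi=e^{i\varphi_1}\psi_1+\psi_2+O\Big(\frac{\langle y\rangle^{1/4}+\ln z}{z}\Big). \tag{14}$$

Since $|y|\lesssim z^2$ here, this implies both (ii) and (iii). Call a jump *negligible* if $J-I=O(z^{-\infty})$ in $L^1\cap L^\infty$.

*Step 1: separating the beams.* Choose $K=x/z\ge\varepsilon z$. Let $\mathbb D$ be the disc

$$|k-z/2|<R,\qquad R=(1+\varepsilon^2)\langle y\rangle^{1/2}+\ln z.$$

For large $z$, this disc lies in $\xi>K$. Indeed, for $y\le0$ we have $\sqrt{|y|}\le(\frac12-\varepsilon)z$, and so

$$\frac z2-\sqrt{|y|}-K=\frac{(z/2-\sqrt{|y|})^2-B}{z}\ge\varepsilon^2z-\frac Bz>R-\sqrt{|y|}.$$

For $0<y<\ln^2z$, we have $R=O(\ln z)$ and $K=z/4+o(1)$.

Equations (8)–(10) now give three facts.

1. Outside $\mathbb D$, $N_1$ is bounded and has negligible jumps. On $\eta=h$ this follows from $(\xi-z/2)^2+y\gtrsim(\xi-z/2)^2+\ln^2z$.
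2. In $\xi\ge K$, $N_2$ is bounded and has negligible jumps, because $\xi z-x\ge0$ and $\xi\gtrsim z$. The jumps of $\tilde X$ in $\xi>K$ are then negligible too.
3. In $\xi<K$, the jumps of $X$ are negligible. The terms containing $\rho_1$ are covered by fact 1. The others contain $t$ or $te^{i\theta}$, where $|e^{i\theta}|=e^{-\eta z(K-\xi)}\le1$. On the top of the box, $e^{i\theta}$ is exponentially small for $\xi\le K/2$, while $t=O(z^{-\infty})$ for $\xi\geq K/2$.

*Step 2: gluing.* In $\xi>K$, let $d=\Delta$ for $\eta>h$, $d=s_1$ for $0<\eta<h$, and $d=1/d^*$ for $\eta<0$. Then $d=1+O(1/k)$. Its jumps are negligible, since $s_1s_1^*=1+O(t)$ on $\mathbb R$ and $\Delta/s_1=1-\rho_2p_1/s_1$ on $\eta=h$.

With $\hat N=e^{i\varphi_1\sigma_3/2}N_1e^{-i\varphi_1\sigma_3/2}$, define

$$\mathcal E=\begin{cases}X\hat N^{-1},&\xi<K,\\[2pt] \tilde XN_1d^{\sigma_3}N_2^{-1}\hat N^{-1},&\xi>K,\ k\notin\mathbb D,\\[2pt] \tilde Xd^{\sigma_3}N_2^{-1},&k\in\mathbb D.\end{cases}$$

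Then $\mathcal E\to I$ at infinity, and by Step 1 its jumps inside each of the three regions are negligible.

On the line $\xi=K$, the first two expressions are $MN_2^{-1}\hat N^{-1}$ and $\tilde Md^{\sigma_3}N_2^{-1}\hat N^{-1}$. They agree for $|\eta|>h$. For $|\eta|<h$, we have $C=I$ on the box side and $|e^{i\theta}|=1$, so (12) shows that the jump is negligible.

The only remaining jump is on $\partial\mathbb D$:

$$\mathcal E_{\rm in}^{-1}\mathcal E_{\rm out}=F\hat NF^{-1}\hat N^{-1},\qquad F=N_2\,d^{-\sigma_3}e^{-i\varphi_1\sigma_3/2}. \tag{15}$$

*Step 3: the phase.* Put $r=-y_2$, which is of order $z^2$. Then

$$\gamma^2r=(K+gz/2)^2-K^2+gB.$$

Hence $\zeta=-\kappa_2/\sqrt r$ satisfies $\operatorname{Re}\zeta\ge1+\delta$ on $\partial\mathbb D$, for some $\delta>0$, and Lemma 1 applies to $N_2$. Since $|k-z/2|=R$ and $\langle y\rangle\lesssim Rz$,

$$\zeta=\frac{k+gz/2}{\sqrt{g\,[(1+g)z^2/4+y+2B]}}=\sqrt{\frac{1+g}{g}}+O(R/z).$$

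It follows that

$$(N_2)_{11}=\Big(\frac{\zeta+1}{\zeta-1}\Big)^{i\nu_\beta}+O(1/z)=e^{2i\nu_\beta\operatorname{arsinh}\sqrt g}+O(R/z)=e^{i\varphi_1/2}+O(R/z).$$

Let "off" and "diag" denote the off-diagonal and diagonal parts of a matrix. Lemma 1 and $\det N_2=1$ give, on $\partial\mathbb D$,

$$F-I=O(R/z),\qquad F^{\rm off}=O(z^{-3/2}),\qquad \hat N^{\rm off}=O(\langle y\rangle^{-1/4}/R).$$

Diagonal matrices commute, so

$$[F,\hat N]=[F-I,\hat N^{\rm off}]+[F^{\rm off},\hat N^{\rm diag}]=O(\langle y\rangle^{-1/4}/z).$$

The jump (15) equals $I+[F,\hat N]F^{-1}\hat N^{-1}$, and the circle has length $2\pi R$. The small-norm bound therefore gives $\mathcal E^{(1)}=O(R\langle y\rangle^{-1/4}/z)$.

For large $k$ with $\eta>h$, we have $M=\mathcal E\hat NN_2$. The $(1,2)$ entry of the $1/k$ term yields (14). This completes the proof of Theorem 1. ∎

***Truncated case.*** We give the nonlinear beams the exponential apertures customary for Airy beams [2,9], namely $m_1=e^{a(x-B)}$ and $m_2=e^{-a(x+B)}$. Let $\psi^a$ be the finite-energy solution of Eq. (1) with input $m_1\psi_1+m_2\psi_2+w$ at $z=0$.

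**Theorem 2.** *For every $Z$, as $a\to0^+$,*

$$\sup_{|z|\le Z}\|\psi^a-(m_1\psi_1+m_2\psi_2+v)\|_{L^2}=O(a^{1/4}).$$

*Consequently, given $b,\varepsilon>0$, there is $Z_1$ with the following property. For every $Z_2>Z_1$ and all sufficiently small $a$,*

$$\|\psi^a-e^{i\varphi_1}\psi_1\|_{L^2(|y|\le b)}<\varepsilon\qquad\text{for all }Z_1\le z\le Z_2.$$

*The same holds for the second beam.*

*Proof.* Let $W=m_1\psi_1+m_2\psi_2+v$ and $n(\psi)=|\psi|^2\psi$. The residual of $W$ in Eq. (1) is

$$\sum_{j=1,2}\big[m_j'\partial_x\psi_j+\tfrac12m_j''\psi_j-(m_j-1)n(\psi_j)\big]+n(W)-n(\psi).$$

By (6) and the rapid decay of $v$, for $|z|\le Z$ it is bounded by a constant times

$$a\langle x\rangle^{1/4}e^{-a|x|}+\min(1,a\langle x\rangle)\langle x\rangle^{-3/4}.$$

Its $L^2$ norm is therefore $O(a^{1/4})$.

Put $f=\psi^a-W$, so that $f=0$ at $z=0$. Since $W$ is uniformly bounded, $|n(W+f)-n(W)|\lesssim|f|+|f|^3$. On an interval $[z_0,z_0+\tau]$, the Strichartz estimate [18] in the norm of $L^\infty_zL^2_x\cap L^6_zL^6_x$ gives

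$$\|f\|\lesssim\|f(z_0)\|_{L^2}+\tau\|f\|+\tau^{1/2}\|f\|^3+a^{1/4}.$$

Fix $\tau$ small. A continuity argument on finitely many such intervals proves the first claim. Since $W\to\psi$ uniformly on compact sets, the second follows from (4). ∎

A ray picture, which is heuristic and not used in the proofs, reconciles these results with [9,10]. The front at distance $z=2k$ is formed by the ray launched at $x\approx-k^2$ with slope $k$ [3]. A beam cut after ten lobes, or apertured with $a=0.2$, soon runs out of such rays, whereas a long tail keeps rebuilding the front.

Along the same ray, cross-phase modulation accumulates the phase $2\int|\psi_2|^2dz$. The mean tail intensity is $\nu_\beta\sqrt g\,(x+gz^2/4)^{-1/2}$, and the integral evaluates to $4\nu_\beta\operatorname{arsinh}\sqrt g$, in agreement with (3).

In summary, two oppositely accelerating nonlinear beams survive their collision in a Kerr medium, whatever solitons are produced. Their amplitudes, profiles and trajectories are restored, and the only lasting change to the beams is the phase shift given by (3). The same re-emergence occurs for finite-energy beams with sufficiently long tails. Our proof uses integrability and does not cover saturable media, where the ray picture suggests a similar phase shift. It also remains to determine how the useful distance $Z_2$ grows as $a\to0$.

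## References

1. M. V. Berry and N. L. Balazs, Am. J. Phys. **47**, 264 (1979).
2. G. A. Siviloglou and D. N. Christodoulides, Opt. Lett. **32**, 979 (2007).
3. N. K. Efremidis, Z. Chen, M. Segev, and D. N. Christodoulides, Optica **6**, 686 (2019).
4. J. A. Giannini and R. I. Joseph, Phys. Lett. A **141**, 417 (1989).
5. I. Kaminer, M. Segev, and D. N. Christodoulides, Phys. Rev. Lett. **106**, 213903 (2011).
6. A. Lotti *et al.*, Phys. Rev. A **84**, 021807(R) (2011).
7. Y. Fattal, A. Rudnick, and D. M. Marom, Opt. Express **19**, 17298 (2011); A. Rudnick and D. M. Marom, Opt. Express **19**, 25570 (2011).
8. M. Jia, X.-Z. Hao, R.-X. Yao, F.-R. Wang, and S. Y. Lou, arXiv:2602.04498 (2026).
9. Y. Zhang, M. Belić, Z. Wu, H. Zheng, K. Lu, Y. Li, and Y. Zhang, Opt. Lett. **38**, 4585 (2013); arXiv:1310.1424.
10. Y. Zhang, M. R. Belić, H. Zheng, H. Chen, C. Li, Y. Li, and Y. Zhang, Opt. Express **22**, 7160 (2014); arXiv:1403.1952.
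11. V. E. Zakharov and A. B. Shabat, Sov. Phys. JETP **34**, 62 (1972); Funct. Anal. Appl. **13**, 166 (1979).
12. X. Zhou, SIAM J. Math. Anal. **20**, 966 (1989), Theorem 9.3.
13. A. S. Fokas, A. R. Its, A. A. Kapaev, and V. Yu. Novokshenov, *Painlevé Transcendents: The Riemann–Hilbert Approach* (AMS, 2006).
14. P. Deift and X. Zhou, Ann. Math. **137**, 295 (1993).
15. *NIST Digital Library of Mathematical Functions*, §32.11(iii).
16. H. Flaschka and A. C. Newell, Commun. Math. Phys. **76**, 65 (1980).
17. X. Zhou, Commun. Pure Appl. Math. **42**, 895 (1989); D. Bilman and P. D. Miller, Commun. Pure Appl. Math. **72**, 1722 (2019).
18. T. Cazenave, *Semilinear Schrödinger Equations* (AMS, 2003).
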